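\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
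\newcommand{\cM}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Higher Verlinde categories and Benson's conjectures on tensor powers in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic two the tensor powers of one small representation of $(\ZZ/2)^r$ decompose according to the tilting modules for $GL_{r-1}$. In particular, all the higher Verlinde categories $\Ver_{2^n}$ can be recovered from a single representation of a group of order $8$. We use this to disprove Benson's conjecture that, for an odd dimensional indecomposable representation of a finite $2$-group, the dimension of the odd dimensional summand of the $n$-th tensor power is a quasi-polynomial in $n$. Namely, for a $5$-dimensional representation of $(\ZZ/2)^4$ this dimension is at least that of the Steenrod algebra in degree $n+1$, so it has no polynomial bound. Finally, we prove that Benson's conjecture on the summands of $V\ot V^*$ is equivalent to the absence of invertible objects of odd order $>1$ in the semisimplified representation categories of finite $2$-groups.
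\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\k$ be an algebraically closed field of characteristic $2$. We will call a representation {\it odd} if it is indecomposable and has odd dimension. The odd representations of a finite group $G$ are the simple objects of a semisimple symmetric tensor category $\overline{\Rep}(G)$, the {\it semisimplification} of $\Rep(G)$ (\cite{BC,EO}). Other quotients of categories of modular representations lead to the higher Verlinde categories $\Ver_{2^n}^+\subset \Ver_{2^n}$ of \cite{BE,BEO,C}, and every finite symmetric tensor category over $\k$ is now known to fiber over one of these (\cite{OA,CF2}). In \cite{BE,BEO} the category $\Ver_{2^n}$ is obtained from $SL_2(\mathbb{F}_{2^n})$, and in \cite{CF1} from an elementary abelian $2$-group. In both constructions the group grows with $n$.

Our starting point is that a single small group already sees all of these categories. As a result, tensor products over a fixed $2$-group are much less regular than was expected. The expectations are expressed by two conjectures of Benson.

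\begin{conjecture}\label{benson} (\cite{B}; see \cite{CV} for this formulation)
Let $V$ be an odd representation of a finite $2$-group.

(A) The only odd summand of $V\ot V^*$ is $\k$. Thus $V^{\ot n}$ has exactly one odd summand $V_n$.

(B) The function $n\mapsto \dim V_n$ is a quasi-polynomial.
\end{conjecture}

Conjecture (A) says that all simple objects of the semisimplification are invertible. Benson also predicts that the other summands of $V\ot V^*$ have dimension divisible by $4$; we will not discuss this refinement. Conjecture (B) was studied by Cao and Vashaw for monomial representations of $\ZZ/2^a\times \ZZ/2^b$ (\cite{CV}).

Let $E=(\ZZ/2)^r$, with generators $g_1,\dots,g_r$. Let $V(r)$ be the $\k E$-module with basis $v_0,\dots,v_r$ and action
$$
g_iv_0=v_0,\qquad g_iv_j=v_j+\delta_{ij}v_0\quad (1\le j\le r).
$$
Its socle is $\k v_0$, so it is indecomposable. Let $s(m)$ be the number of partitions of $m$ into parts of the form $2^a-1$, $a\ge 1$. By \cite{M}, this is the dimension of the mod $2$ Steenrod algebra in degree $m$. Our main result is the following.

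\begin{theorem}\label{main} (Subsection \ref{pfmain})
The $5$-dimensional representation $V=V(4)$ of $(\ZZ/2)^4$ satisfies Conjecture \ref{benson}(A), and for all $n$
$$
\dim V_n\ge s(n+1).
$$
In particular, there is $c>0$ such that $\dim V_n\ge n^{c\log n}$ for large $n$. Thus Conjecture \ref{benson}(B) is false.
\end{theorem}

The proof has two steps. The first one transfers the problem to tilting modules. Let $U=\k^{r-1}$ be the natural representation of $GL_{r-1}$, and let $U^{\ot n}=\bigoplus_\lambda T(\lambda)^{\oplus m_\lambda}$ be the decomposition of its $n$-th tensor power into indecomposable tilting modules. Let $\T_{n,2}^+$ be the category of tilting $SL_2$-modules with even weights modulo the tensor ideal defined by the $n$-th Steinberg module. In the notation of \cite{BEO}, one has $\Ver_{2^n}^+=\C(\T_{n,2}^+)$.

\begin{theorem}\label{transfer} (Subsection \ref{pftransfer}) Let $r\ge 3$ and $V=V(r)$.
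\begin{enumerate}
\item We have $V^{\ot n}\cong \bigoplus_\lambda M_\lambda^{\oplus m_\lambda}\oplus F$, where $F$ is free and the $M_\lambda$ are pairwise non-isomorphic indecomposable modules satisfying
$$
\dim M_\lambda\ge \dim T(\lambda),\qquad \dim M_\lambda\equiv \dim T(\lambda)\pmod 2 .
$$
\item Let $r=3$, and let $\T\subset \Rep(E)$ be the full Karoubian monoidal subcategory generated by $V\ot V^*$. Then for every $n\ge 2$ the category $\T_{n,2}^+$ is a quotient of $\T$ by a tensor ideal.
\end{enumerate}
\end{theorem}

Since $\Ver_{2^{n-1}}\subset \Ver_{2^n}^+$ (\cite{BE}), part (2) recovers the whole chain of higher Verlinde categories from one $16$-dimensional representation of $(\ZZ/2)^3$.

The second step is a lower bound for the odd summand of $(\k^3)^{\ot n}$ over $GL_3$. We restrict to a subgroup scheme for which $\k^3$ is a relative syzygy of the trivial module, and detect the terms of the corresponding resolution by the cohomology of Weyl modules for $SL_2$.

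We have not been able to decide Conjecture \ref{benson}(A), which is the more basic of the two conjectures. What we prove about it is a reduction.

\begin{theorem}\label{torsion} (Subsection \ref{pftorsion}) The following statements are equivalent.
\begin{enumerate}
\item Conjecture \ref{benson}(A) holds for all finite $2$-groups.
\item For no finite $2$-group $G$ does $\overline{\Rep}(G)$ contain an invertible object of odd order $>1$.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(1) follows quickly from \cite{CEO}. The new part is the converse, which turns an invertible object of odd order into a non-invertible one over a larger group.

The paper is arranged as follows. In Section \ref{s2} we pass from $\k E$-modules to vector bundles and prove Theorem \ref{transfer}. In Section \ref{s3} we estimate the odd summands and prove Theorem \ref{main}. Section \ref{s4}, which is independent of the other two, contains the proof of Theorem \ref{torsion} and a restriction on possible counterexamples to Conjecture \ref{benson}(A).

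\begin{remark}
The idea of studying $\k E$-modules through vector bundles on projective space is well established; see \cite{BP}. The appearance of partitions into powers of $2$ in the cohomology of Weyl modules for $SL_2$ was studied by Erdmann, Hannabuss and Parker \cite{EHP}. We include the short computation that we need.
\end{remark}

\section{Cohomology sheaves and tilting modules}\label{s2}

\subsection{Conventions}
Throughout, $\k$ is algebraically closed of characteristic $2$, and all modules are finite dimensional. We write $M\mid M'$ if $M$ is isomorphic to a direct summand of $M'$. For algebraic groups we follow \cite{J}.

A morphism $f:M\to M'$ of representations of a group scheme is {\it negligible} if $\Tr(fg)=0$ for all morphisms $g:M'\to M$. The negligible morphisms form a tensor ideal, and the quotient by this ideal is the semisimplification (\cite{BC,EO}). We denote the images of $M$ and $f$ in it by $\overline M$ and $\bar f$. A simple object $X$ of the semisimplification is invertible if and only if $X\ot X$ is simple, since $\End(X\ot X)\cong \End(X\ot X^*)$.

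\subsection{The functor $\cH$}
Let $E=(\ZZ/2)^r$. Then $S:=H^*(E,\k)=\k[x_1,\dots,x_r]$ with $\deg x_i=1$; set $\PP:=\operatorname{Proj}S$. For a $\k E$-module $M$, let $\cH(M)$ be the coherent sheaf on $\PP$ attached to the finitely generated graded $S$-module $H^*(E,M)$. Thus $\cH$ is an additive functor with $\cH(\k)=\cO$. A short exact sequence $0\to M'\to M\to M''\to 0$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to \cH(M'')(-1)\to \cH(M')\to \cH(M)\to \cH(M'')\to \cH(M')(1)\to\cdots .
\end{equation}

\begin{lemma}\label{Hprop}
(i) We have $\rk \cH(M)\le \dim M$ and $\rk\cH(M)\equiv \dim M\pmod 2$.

(ii) $\cH(M)=0$ if and only if $M$ is free.

(iii) If $\cH(M)$ is locally free, then the cup product $\cH(M)\ot \cH(M')\to \cH(M\ot M')$ is an isomorphism for every $M'$.
\end{lemma}

\begin{proof}
(i) By \eqref{les}, $\rk\cH(M)=\rk\cH(M')+\rk\cH(M'')-2\rho$, where $\rho$ is the rank of the connecting map. Since all composition factors of $M$ are trivial, the claim follows by induction on $\dim M$.

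(ii) We have $\cH(M)=0$ if and only if $H^i(E,M)=0$ for large $i$. As $E$ is a $2$-group, this means that the minimal injective resolution of $M$ is finite. Since $\k E$ is local and self-injective, this happens exactly when $M$ is free.

(iii) Because $\cH(M)$ is flat, both sides take short exact sequences in the variable $M'$ to long exact sequences. The cup product commutes with the connecting maps, and it is an isomorphism for $M'=\k$. So the claim follows from the five lemma, by induction on $\dim M'$.
\end{proof}

The cup product is associative and commutative. Hence the modules $M$ for which $\cH(M)$ is locally free form a Karoubian monoidal subcategory of $\Rep(E)$, and $\cH$ is a symmetric monoidal functor from this subcategory to vector bundles on $\PP$.

\begin{lemma}\label{HV}
Let $V=V(r)$, and let $\cQ$ be the kernel of $(x_1,\dots,x_r):\cO^{\oplus r}\to \cO(1)$. Then $\cH(V)\cong \cQ$ and $\cH(V^*)\cong \cQ^*$.
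\end{lemma}

\begin{proof}
The extension $0\to \k\to V\to \k^r\to 0$ has class $(x_1,\dots,x_r)$. So \eqref{les} reads
$$
\cO(-1)^{\oplus r}\to \cO\to \cH(V)\to \cO^{\oplus r}\to \cO(1),
$$
where the outer maps are given by the $x_i$. These maps are surjective, so $\cH(V)\cong\cQ$. The dual extension shows in the same way that $\cH(V^*)$ is the cokernel of $\cO(-1)\to \cO^{\oplus r}$, which is $\cQ^*$.
\end{proof}

\subsection{Homogeneous bundles}
We regard $\PP$ as the variety of hyperplanes in $\k^r$, so that $\cQ$ is the tautological subbundle. Fix a hyperplane $U$, with stabilizer $\Pi\subset GL_r$. A $GL(U)$-module $M$, inflated along $\Pi\to GL(U)$, defines a vector bundle $M(\cQ)$ on $\PP=GL_r/\Pi$. The functor $M\mapsto M(\cQ)$ is symmetric monoidal and sends $U$ to $\cQ$. We say that $M$ has {\it degree} $d$ if each scalar matrix $t$ acts on it by $t^d$.

\begin{lemma}\label{hol}
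If $M,M'$ are $GL(U)$-modules of the same degree, then the map
$$
\Hom_{GL(U)}(M,M')\to \Hom_{\cO}(M(\cQ),M'(\cQ))
$$
is an isomorphism.
\end{lemma}

\begin{proof}
Put $X=M^*\ot M'$. It has degree $0$, and the target of our map is $\Ind_\Pi^{GL_r}X$.

Let $L$ be a composition factor of $X$, with highest weight $\mu=(\mu_1,\dots,\mu_{r-1})$. Then $\sum\mu_i=0$. For a Borel subgroup $B\subset \Pi$ of $GL_r$, the $\Pi$-module $L$ embeds into $\Ind_B^\Pi\tilde\mu$, where $\tilde\mu$ is obtained by appending $0$ to one end of $\mu$. Hence $\Ind_\Pi^{GL_r}L\subset \Ind_B^{GL_r}\tilde\mu$, and this vanishes unless $\tilde\mu$ is dominant (\cite{J}, II.2.6). If $\tilde\mu$ is dominant, then the $\mu_i$ are all nonnegative or all nonpositive, so $\mu=0$. In that case $\Ind_\Pi^{GL_r}L=\k$.

Since induction is left exact, all composition factors of $\Ind_\Pi^{GL_r}X$ are trivial. So $0$ is its only weight, and $GL_r$ acts on it trivially. By Frobenius reciprocity it equals $X^\Pi=X^{GL(U)}$.
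\end{proof}

\subsection{Proof of Theorem \ref{transfer}}\label{pftransfer}
By Lemmas \ref{Hprop}(iii), \ref{HV} and \ref{hol}, the functor $\cH$ gives an algebra homomorphism
\begin{equation}\label{surj}
\End_E(V^{\ot n})\to \End_{\cO}(\cQ^{\ot n})=\End_{GL(U)}(U^{\ot n}).
\end{equation}
It takes permutations of the tensor factors to permutations of the tensor factors. These span $\End_{GL(U)}(U^{\ot n})$ in any characteristic (\cite{DP}). Thus \eqref{surj} is surjective.

(1) Decompose $V^{\ot n}$ into indecomposables. For any two summands $M,M'$, the map $\Hom_E(M,M')\to \Hom_\cO(\cH(M),\cH(M'))$ is surjective.

If $M$ is not free, then $\cH(M)\ne 0$ by Lemma \ref{Hprop}(ii), and $\End(\cH(M))$ is a quotient of a local algebra. So $\cH(M)$ is an indecomposable summand of $\cQ^{\ot n}$. By Lemma \ref{hol}, it is isomorphic to $T(\lambda)(\cQ)$ for a unique $\lambda$.

If $\cH(M)\cong\cH(M')\neq 0$, then mutually inverse isomorphisms lift to maps $M\to M'\to M$ whose composition is not nilpotent. Hence $M\cong M'$. This gives the stated decomposition, with $\cH(M_\lambda)\cong T(\lambda)(\cQ)$. The assertions on dimensions follow from Lemma \ref{Hprop}(i).

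(2) Let $Y=V\ot V^*$. By duality, $\Hom_E(Y^{\ot a},Y^{\ot b})\cong\End_E(V^{\ot (a+b)})$, compatibly with $\cH$. So \eqref{surj} and Lemma \ref{hol} show that $\cH$ defines a full symmetric monoidal functor from $\T$ to the Karoubian monoidal category of $GL_2$-modules generated by $U\ot U^*$. This functor is essentially surjective, because idempotents lift along surjections of finite dimensional algebras.

Modules of degree $0$ over $GL_2$ are the same as $SL_2$-modules with even weights. Moreover, the tilting module of highest weight $2m$ is a summand of $(U\ot U^*)^{\ot m}$. So the target of our functor is the category of all tilting $SL_2$-modules with even weights. By definition, $\T_{n,2}^+$ is a quotient of this category by a tensor ideal. \qed

\section{Growth of the odd summands}\label{s3}

\subsection{Cohomology of Weyl modules}
Let $N=\k^2$ be the natural representation of $GL_2$. The divided power $\Gamma^dN=(S^dN^*)^*$ restricts to the Weyl module of highest weight $d$ for $SL_2$.

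\begin{lemma}\label{weyl}
For every $n\ge 0$ we have $\sum_{d\ge n}\dim H^{d-n}(SL_2,\Gamma^dN)=s(n+1)$.
\end{lemma}

\begin{proof}
Let $B=\mathbb{G}_m\ltimes \mathbb{G}_a$ be the negative Borel subgroup of $SL_2$. By Serre duality on $\PP^1$, the module $R^j\Ind_B^{SL_2}\k_{-d-2}$ equals $\Gamma^dN$ for $j=1$ and vanishes otherwise. So the spectral sequence of \cite{J}, I.4.5 gives
$$
H^i(SL_2,\Gamma^dN)\cong H^{i+1}(B,\k_{-d-2}).
$$
The right hand side is the subspace of weight $d+2$ in $H^{i+1}(\mathbb{G}_a,\k)$.

In characteristic $2$, $H^*(\mathbb{G}_a,\k)=\k[\lambda_1,\lambda_2,\dots]$, where $\lambda_a$ has degree $1$ and weight $2^a$ (\cite{J}, I.4.27). Thus a nonconstant monomial $\prod\lambda_a^{e_a}$ contributes to exactly one pair $(i,d)$, namely
$$
i=\sum e_a-1,\qquad d=\sum 2^ae_a-2.
$$
The condition $i=d-n$ is then equivalent to $\sum (2^a-1)e_a=n+1$.
\end{proof}

\subsection{A relative resolution}
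Let $\Lambda=\k\oplus N\oplus\wedge^2N$ be the exterior algebra of $N$. In characteristic $2$ it is the restricted enveloping algebra of the abelian Lie algebra $N$ with zero restriction map. The group $GL_2$ acts on it by Hopf algebra automorphisms.

Let $\cM$ be the category of $GL_2$-equivariant $\Lambda$-modules. It is the representation category of an affine group scheme $H$, the semidirect product of $GL_2$ with the height one group scheme with Lie algebra $N$. The augmentation ideal
$$
I=N\oplus \wedge^2N\subset \Lambda
$$
is a $3$-dimensional object of $\cM$, so it defines a homomorphism $H\to GL_3$.

We equip $\cM$ with the exact structure given by the sequences that split over $GL_2$. Its projective objects are the summands of the modules induced from $GL_2$, and its injective objects are the summands of the coinduced modules. Since $\Lambda^*\cong \Lambda\ot(\wedge^2N)^{-1}$, these two classes coincide. We call their members {\it relatively projective}. They are free over $\Lambda$, so their dimensions are divisible by $4$.

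For $X\in\cM$, the tensor product $\Lambda\ot X$ is isomorphic to the module induced from the restriction of $X$ to $GL_2$. In particular, it is relatively projective, and $\k\ot_\Lambda(\Lambda\ot X)\cong X$ as a $GL_2$-module. The sequence
\begin{equation}\label{syz}
0\to I\ot X\to \Lambda\ot X\to X\to 0
\end{equation}
splits over $GL_2$. Thus $\cM$ is a Frobenius exact category in the sense of \cite{H}, and $I\ot -$ is its syzygy functor. This functor is an autoequivalence of the stable category (\cite{H}, I.2).

The stable endomorphism algebra of $\k$ is $\k$, so the same is true of $I^{\ot n}$. Therefore
\begin{equation}\label{Rn}
I^{\ot n}\cong R_n\oplus(\text{relatively projective}),
\end{equation}
where $R_n$ is indecomposable. Note that $R_0=\k$, and that $R_n$ is the only odd summand of $I^{\ot n}$.

\begin{proposition}\label{bound}
We have $\dim R_n\ge s(n+1)$ for all $n\ge 0$.
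\end{proposition}

\begin{proof}
{\bf Step 1.} We have $I\ot R_n\cong R_{n+1}\oplus F_n$ with $F_n$ relatively projective. Consider \eqref{syz} for $X=R_n$. The inclusion $F_n\to \Lambda\ot R_n$ splits over $GL_2$, and $F_n$ is injective for our exact structure, so this inclusion splits in $\cM$. Dividing by $F_n$, we obtain an exact sequence
$$
0\to R_{n+1}\to P_n\to R_n\to 0,\qquad P_n\mid \Lambda\ot R_n .
$$
Splicing these sequences gives a $GL_2$-equivariant resolution $P_\bullet$ of $\k$ by free $\Lambda$-modules.

{\bf Step 2.} Put $B_n=\k\ot_\Lambda P_n$. As a $GL_2$-module, $B_n$ is a summand of $\k\ot_\Lambda(\Lambda\ot R_n)\cong R_n$. In particular,
\begin{equation}\label{BR}
\dim B_n\le \dim R_n .
\end{equation}
By \eqref{Rn}, $B_n$ is also a summand of $(N\oplus \wedge^2N)^{\ot n}$. So it is a tilting $SL_2$-module, and its component $B_n^{(d)}$ of degree $d$ vanishes for $d<n$.

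{\bf Step 3.} The homology of $B_\bullet$ is $\Tor^\Lambda_\bullet(\k,\k)$. Since $\Ext^\bullet_\Lambda(\k,\k)$ is the symmetric algebra on $\Ext^1_\Lambda(\k,\k)=N^*$, we have $H_j(B_\bullet)\cong\Gamma^jN$ as a $GL_2$-module. This module has degree $j$. Hence the component of degree $d$ of the complex $B_\bullet$ yields an exact sequence
$$
0\to \Gamma^dN\to B_d^{(d)}\to B_{d-1}^{(d)}\to\cdots\to B_0^{(d)}\to 0 .
$$

{\bf Step 4.} Tilting modules have a good filtration, so they have no higher $SL_2$-cohomology (\cite{J}, II.4.13). Therefore the sequence of Step 3 computes $H^*(SL_2,\Gamma^dN)$. In particular, for $d\ge n$ the space $H^{d-n}(SL_2,\Gamma^dN)$ is a subquotient of the invariants in $B_n^{(d)}$. Summing over $d$ and using Lemma \ref{weyl}, we get $\dim B_n\ge s(n+1)$. Now apply \eqref{BR}.
\end{proof}

\begin{corollary}\label{GL3}
Let $U$ be the natural representation of $GL_3$. Then $U^{\ot n}$ has exactly one odd summand $T_n$, counted with multiplicity, and $\dim T_n\ge s(n+1)$.
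\end{corollary}

\begin{proof}
We have $U\ot U^*=\k\oplus \mathfrak{sl}_3$, and $\mathfrak{sl}_3$ is the Steinberg module, which is simple of dimension $8$. So $\overline U$ is invertible, which gives the first claim.

Pulling back along $H\to GL_3$, we see that $T_n$ is an odd dimensional summand of $I^{\ot n}$. Hence it contains $R_n$, and Proposition \ref{bound} applies.
\end{proof}

\begin{remark}
The module $T_n$ is the tilting module $T(n,0,0)$. Indeed, by \cite{DP} the multiplicities $m_\lambda$ are the dimensions of pairwise non-isomorphic simple $\k S_n$-modules, and in characteristic $2$ only one simple module has dimension $1$. Both $T_n$ and $T(n,0,0)$ occur with multiplicity one, so they coincide. Thus the dimensions of the tilting $SL_3$-modules $T(n\omega_1)$ in characteristic $2$ have no polynomial bound.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
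Let $V=V(4)$. By Theorem \ref{transfer}(1) and Corollary \ref{GL3}, the module $V^{\ot n}$ has exactly one odd summand $V_n$, counted with multiplicity, and
$$
\dim V_n\ge \dim T_n\ge s(n+1).
$$
For $n=2$ this shows that $\overline V\ot \overline V$ is simple. So $\overline V$ is invertible, i.e., $V$ satisfies Conjecture \ref{benson}(A).

It remains to estimate $s(m)$ for large $m$. Let $a=\lfloor \frac12\log_2m\rfloor$. Choose arbitrary integers $0\le e_j\le m/(2^ja)$ for $2\le j\le a$. Then $\sum_j(2^j-1)e_j\le m$, so we obtain a partition of $m$ by adding parts equal to $1$. There are at least $\sqrt m/a$ choices for each $e_j$. Hence
$$
s(m)\ge (\sqrt m/a)^{a-1},
$$
and this exceeds $m^{c\log m}$ for a suitable $c>0$ and all large $m$. A quasi-polynomial has polynomial growth, so Conjecture \ref{benson}(B) fails for $V$. \qed

\begin{remark}
We do not know whether $\dim V_n$ grows exponentially.
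\end{remark}

\section{Invertible objects of odd order}\label{s4}

In this section $G$ is a finite $2$-group. Our goal is to prove the following.

\begin{proposition}\label{constr}
Let $V$ be an odd representation of $G$ such that $\overline V$ is invertible of odd order $\ell>1$. Then there are a finite $2$-group $P$ surjecting onto $G$ and an odd representation $W$ of $P$ such that $V\mid W\ot W^*$.
\end{proposition}

The object $\overline V$ generates a pointed symmetric category with group $\ZZ/\ell$. Such categories are classified by homomorphisms from the group to $\{\pm1\}$, so ours is the category of $\ZZ/\ell$-graded vector spaces. Let $\mathsf A=\bigoplus_{i=0}^{\ell-1}\overline V^{\ot i}$ be the group algebra of $\ZZ/\ell$ in this category. The right $\mathsf A$-module $\mathsf A$ has only scalar endomorphisms, and multiplication gives an isomorphism of right modules $\overline V\ot \mathsf A\cong \mathsf A$.

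Choose a direct sum $A$ of $\ell$ odd representations with $\overline A=\mathsf A$, and a morphism $\mu:A\ot A\to A$ lifting the multiplication. Note that $\dim A$ is odd and that the negligible endomorphisms of $A$ form the radical of $\End_G(A)$. Since $\bar\mu$ is a split epimorphism, so is $\mu$. The map $\mu$ is associative only up to negligible morphisms. We correct for this by means of the next lemma.

\subsection{Approximation by negligible morphisms}

\begin{lemma}\label{approx}
For every $G$-module $M$ there is a negligible morphism $\pi:Z\to M$ through which all negligible morphisms to $M$ factor.
\end{lemma}

\begin{proof}
We may assume that $M$ is indecomposable. If $\dim M$ is even, take $\pi=1_M$. If $\dim M$ is odd, then an endomorphism of $M$ has nonzero trace exactly when it is invertible. So a morphism to $M$ is negligible if and only if it is not a split epimorphism, and we may take for $\pi$ a right almost split morphism (\cite{ARS}, Chapter V).
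\end{proof}

By a {\it diagram} we will mean a triple $(Y,B,\varphi)$, where $Y,B$ are $G$-modules and $\varphi:Y\ot A\to B$ is a morphism. A morphism of diagrams is a pair $(f,g)$ of $G$-maps with $g\varphi=\varphi'(f\ot 1)$. Diagrams form a Krull--Schmidt category, and they can be tensored on the left with $G$-modules.

Apply Lemma \ref{approx} to $M=A\ot A^*$, and let $\nu:Z\ot A\to A$ be adjoint to $\pi$. Define
$$
D=(Y,A,\varphi),\qquad Y=A\oplus Z,\qquad \varphi=(\mu,\nu).
$$
If $q:Y\to A$ is the projection, then $\bar\varphi=\bar\mu(\bar q\ot 1)$.

\begin{lemma}\label{lift}
Let $X,X'$ be $G$-modules. A morphism $g:X\ot A\to X'\ot A$ is the second component of a morphism $X\ot D\to X'\ot D$ if and only if $\bar g$ is a morphism of right $\mathsf A$-modules.
\end{lemma}

\begin{proof}
Suppose that $(f,g)$ is a morphism. Let $h$ be the restriction of $(1\ot q)f$ to $X\ot A$. Then $\bar g(1\ot\bar\mu)=(1\ot\bar\mu)(\bar h\ot 1)$. Inserting the unit of $\mathsf A$ in the last factor gives $\bar h=\bar g$. So $\bar g$ is $\mathsf A$-linear.

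Conversely, suppose that $\bar g$ is $\mathsf A$-linear, and put $f_1=g(1\ot q)$. Then
$$
\delta:=g(1\ot\varphi)-(1\ot\mu)(f_1\ot 1):\ X\ot Y\ot A\to X'\ot A
$$
is negligible. Hence so is its adjoint $X'^*\ot X\ot Y\to A\ot A^*$, which therefore factors through $\pi$. Taking adjoints again, we get $f_2:X\ot Y\to X'\ot Z$ with $(1\ot\nu)(f_2\ot 1)=\delta$. Then $((f_1,f_2),g)$ is the required morphism.
\end{proof}

\subsection{Proof of Proposition \ref{constr}}

{\bf Step 1.} By Lemma \ref{lift}, the image of $\End(D)$ in $\End_G(A)$ is $\k\oplus\operatorname{rad}\End_G(A)$, which is a local algebra. So exactly one indecomposable summand of $D$ has nonzero second component:
$$
D=D_0\oplus D',\qquad D_0=(Y_0,A,\varphi_0)\ \text{indecomposable},\qquad D'=(Y',0,0).
$$
The map $\varphi_0$ is surjective, since $\mu$ is.

{\bf Step 2.} We claim that $D_0\mid V\ot D_0$. By Lemma \ref{lift}, the isomorphism $\mathsf A\cong \overline V\ot \mathsf A$ and its inverse lift to morphisms $D\to V\ot D\to D$. The second component of their composition is an automorphism of $A$. The summands $D'$ and $V\ot D'$ do not contribute to it. So the induced composition $D_0\to V\ot D_0\to D_0$ is not nilpotent. As $D_0$ is indecomposable, this composition is an automorphism, which proves the claim.

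{\bf Step 3.} Choose a finite $G$-stable additive subgroup $\Gamma\subset A$ which spans $A$ over $\k$; for example, take the subgroup generated by the $G$-orbits of a basis. Choose $m\in\{1,2\}$ so that $\dim Y_0+m\dim A$ is odd, and let $P=\Gamma^m\rtimes G$. This is a finite $2$-group.

To a diagram $(Y_1,B,\psi)$ we attach the $P$-module $Y_1\oplus B^{\oplus m}$, on which $(e_1,\dots,e_m)\in\Gamma^m$ acts by
$$
(y,b_1,\dots,b_m)\mapsto (y,\ b_1+\psi(y\ot e_1),\ \dots,\ b_m+\psi(y\ot e_m)).
$$
This defines an additive functor, which commutes with tensoring by $G$-modules. Let $W$ be the module attached to $D_0$. Then $\dim W$ is odd, and $W\mid V\ot W$ by Step 2.

{\bf Step 4.} We show that $W$ is indecomposable. Since $\varphi_0$ is surjective, the submodule $A^{\oplus m}$ is spanned by the vectors $(\gamma-1)w$ with $\gamma\in\Gamma^m$ and $w\in W$. So every endomorphism of $W$ preserves it, and induces $G$-endomorphisms $f$ of $Y_0$ and $\tilde g$ of $A^{\oplus m}$.

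Let $\iota_j:A\to A^{\oplus m}$ be the $j$-th inclusion. Commutation with $\Gamma^m$ means that
$$
\tilde g\,\iota_j\varphi_0=\iota_j\varphi_0(f\ot 1)\quad\text{for all } j.
$$
Hence $\tilde g=g^{\oplus m}$ for some $g$, and $(f,g)\in\End(D_0)$. The resulting homomorphism $\End_P(W)\to\End(D_0)$ is surjective, and its kernel has square zero. So $\End_P(W)$ is local.

{\bf Step 5.} Thus $W$ is odd, and $\overline W$ is a summand of $\overline V\ot \overline W$ in $\overline{\Rep}(P)$. By duality, $\overline V$ is a summand of $\overline W\ot\overline W^*$. Since $V$ is odd as a $P$-module, this means that $V\mid W\ot W^*$. \qed

\subsection{Proof of Theorem \ref{torsion}}\label{pftorsion}
Suppose that (2) fails. Then Proposition \ref{constr} gives a counterexample to Conjecture \ref{benson}(A), because $V\not\cong\k$.

Conversely, suppose that (1) fails, so that $\overline W$ is not invertible for some odd representation $W$ of a finite $2$-group. By \cite{CEO}, Section 8, a finitely generated semisimple symmetric tensor category of moderate growth in characteristic $2$ is the representation category of an affine group scheme $K$ of finite type such that $K^0$ is diagonalizable and $K/K^0$ has odd order. Apply this to the category generated by $\overline W$. As $\overline W$ is not invertible, we have $K\ne K^0$. By the Feit--Thompson theorem \cite{FT}, the group $K/K^0$ is solvable, so it has a nontrivial character. This character is an invertible object of odd order $>1$, so (2) fails. \qed

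\subsection{Symmetric forms}
For example, an invertible object of order $3$ would give an odd representation $V\not\cong \k$ with morphisms $f:V^{\ot 3}\to\k$ and $g:\k\to V^{\ot 3}$ such that $fg\ne 0$. We conclude by showing that $f$ and $g$ cannot both be symmetric. Let $c$ be the flip on $V\ot V$, and let $V^{(1)}$ be the Frobenius twist of $V$.

\begin{proposition}\label{symm}
Let $V$ be an indecomposable $G$-module. Suppose that the $G\times\langle c\rangle$-module $V\ot V$ has a nonzero direct summand on which $c$ acts trivially. Then $V$ is a permutation module. In particular, if $V$ is odd then $V\cong\k$.
\end{proposition}

\begin{proof}
The additive functor $\ker(1+c)/\operatorname{im}(1+c)$ takes $V\ot V$ to $V^{(1)}$ and does not change the given summand. Since $V^{(1)}$ is indecomposable, the summand is isomorphic to $V^{(1)}$. So it suffices to prove the following for any $G$-module $M$: if $M^{(1)}$, with trivial action of $c$, is a summand of $M\ot M$, then $M$ is a permutation module.

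We use induction on $|G|$, the case $G=1$ being clear. Let $\varepsilon:G\to\ZZ/2$ be a surjection, with kernel $G'$. By induction, $M|_{G'}$ is a permutation module, and hence so is its tensor induction to $G$. This tensor induction is isomorphic to $M\ot M$ with $x\in G$ acting by $(x\ot x)c^{\varepsilon(x)}$, so it has $M^{(1)}$ as a summand. Over a $2$-group, summands of permutation modules are permutation modules. Thus $M^{(1)}$ is a permutation module, and therefore so is $M$.

Finally, an indecomposable permutation module has dimension a power of $2$, which gives the last claim.
\end{proof}

Now suppose that $f$ and $g$ as above are both symmetric in the first two factors. Then they define $c$-invariant maps $V^*\to V\ot V\to V^*$ whose composition has trace $fg\neq 0$, and so is invertible. By Proposition \ref{symm}, this forces $V\cong\k$.

\end{document}
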